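\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathscr K}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\xv}{\mathbf x}
\newcommand{\yv}{\mathbf y}
\newcommand{\kv}{\mathbf k}
\newcommand{\diff}{\mathrm d}
\newcommand{\aeff}{a_{\mathrm{eff}}}
\newcommand{\Aeff}{A_{\mathrm{eff}}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\bk}[2]{\langle #1|#2\rangle}
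\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Feshbach Resonances at Arbitrary Inter-Channel Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-channel Schr\"odinger operator that models a Feshbach resonance, with no smallness condition on the coupling and no spectral condition on either channel. We find the exact number of critical values of the control parameter, and we prove that the effective scattering length is a decreasing meromorphic function with explicit residues. Generically every critical value is a pole. At strong coupling the critical values obey a Weyl law.
\end{abstract}

\maketitle

\section{Introduction}

Experiments on cold atoms owe much of their flexibility to the fact that the interaction can be adjusted from outside. Two slow atoms feel each other through a single number, the scattering length $a$. Close to a Feshbach resonance, a small change of the magnetic field moves $a$ over an enormous range and reverses its sign \cite{CGJT}.

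The mechanism involves two internal states of the colliding pair \cite{F}. In the \emph{open channel}, with Hamiltonian $H_V=-\Delta+V$, the atoms are free to separate. In the \emph{closed channel}, with Hamiltonian $H_U+\la=-\Delta+U+\la$, they lack the energy to do so. The shift $\la>0$ is set by the field, and a potential $W$ couples the channels. The usual argument eliminates the closed channel, which leaves at zero energy the effective potential $V-W(H_U+\la)^{-1}W$. Keeping only one bound state of $H_U$ in the resolvent, one arrives at
\begin{equation}\label{eq:heur}
a(\la)\simeq a_{\mathrm{bg}}+\frac{c}{\la-\la_{\mathrm{res}}}.
\end{equation}
This suggests one resonance for each of the $N$ bound states of $H_U$. The picture is perturbative, however. Overlapping resonances call for formulas with several poles, which have been derived in simplified models \cite{L,JJ}. Solvable models also show that a strong coupling creates resonances even when $N=0$ \cite{ABT,W}.

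The rigorous theory is due to Carlone, Correggi, Finco and Teta \cite{CCFT}. They assume that $H_V\geq0$ has no zero-energy resonance or eigenvalue, that the eigenvalues $E_0<\dots<E_{N-1}$ of $H_U$ are simple with $N\geq 1$, and that $H_V^{-1/2}W$ is injective. Their Theorem 2.1 gives at least one \emph{critical value} of $\la$, at which the zero-energy equation has a decaying solution. For small $W$ it gives exactly $N$ critical values above $|E_{N-1}|$. The expansion \eqref{eq:heur} is obtained under a further non-vanishing condition on the zero-energy solutions. For large $W$ they argue for $N$ values which may coincide, and leave open whether these are distinct \cite[Remark 2.2]{CCFT}. The total number of critical values is left open even for small $W$ \cite[Remark 6.1]{CCFT}. Under the same hypotheses, Carlone and Finco \cite{CF} expanded the resolvent at low energy for $\la$ equal to a critical value. We know of no later progress on these questions. Poles in the complex energy plane, studied recently in \cite{GM} for a Friedrichs model, are a different problem.

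Here we remove the smallness condition and all the spectral hypotheses, and we weaken the decay required of $V$ and $W$. We obtain the exact number of critical values and a formula for the scattering length valid for all $\la>0$. In the setting of \cite{CCFT} there are always at least $N$ critical values counted with multiplicity. They are distinct outside a locally finite set of coupling constants, and we show by an example that this set can be non-empty. We also give three situations in which the non-vanishing condition need not be assumed: a coupling of constant sign, a generic $U$, and strong coupling.

The starting point is not to eliminate the closed channel. The zero-energy problem is then linear and monotone in $\la$, and can be treated by an index count in the spirit of the Birman--Schwinger principle (compare \cite{KS}). Unique continuation shows that the monotonicity is strict, and it is also what makes critical values visible in the scattering length. The genericity argument follows the scheme of Albert \cite{Al} and Uhlenbeck \cite{U}, and the Weyl law is proved by the classical bracketing method \cite[Sect.~XIII.15]{RS4}.

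Section \ref{sec:main} contains the setting and the statements, and Section \ref{sec:example} the example. The tools are prepared in Section \ref{sec:notation}. The scattering length is constructed in Section \ref{sec:eigen}, and the theorems are proved in Section \ref{sec:Feshbach}.

\section{Main Results}\label{sec:main}

All functions are defined on $\R^3$, and we write $k=|\kv|$, $x=|\xv|$ and $Z_-=\max(-Z,0)$. The bracket $\bk{\cdot}{\cdot}$ is the $L^2$ product, antilinear on the left, or its extension to a dual pair. We set $\dot H^1=\{\eta\in L^6:\nabla\eta\in L^2\}$, with norm $\|\nabla\eta\|_2$ and dual $\dot H^{-1}$. For $k\geq0$, $R_0(k^2)$ is the operator with kernel $e^{ik|\xv-\yv|}/(4\pi|\xv-\yv|)$, and $e_\kv(\xv)=e^{i\kv\cdot\xv}$.

The Hamiltonian is the form sum
\[
\HH(\la)=\begin{pmatrix}H_V&W\\ W&H_U+\la\end{pmatrix}\quad\text{on }L^2\oplus L^2,\qquad H_Z=-\Delta+Z,
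\]
and the following is our only standing hypothesis.

\begin{assumption}\label{pot}
The potentials are real, $U\in L^{3/2}$, $V\in L^1\cap L^{3/2}$, $W\in L^{3/2}\cap L^2$, and $W$ is not the zero function.
\end{assumption}

This allows $U,V,W$ to decay with any powers larger than $2,3,2$, respectively. In \cite{CCFT} the powers are $2,4,3$, and more local regularity is required.

Eigenvalues are always repeated according to multiplicity. For $\la\geq0$, let $n(\la)$ be the number of negative eigenvalues of $\HH(\la)$. Let $E_0\leq\dots\leq E_{N-1}$, $N\geq0$, be the negative eigenvalues of $H_U$, with orthonormal eigenvectors $\psi_j$. For $Z=U,V$ we set
\[
\nu_Z:=\#\{\text{negative eigenvalues of }H_Z\}+\dim\{\eta\in\dot H^1:H_Z\eta=0\}.
\]
All these numbers are finite. We call $H_Z$ \emph{regular} if the last term vanishes, i.e., if zero is neither an eigenvalue nor a resonance. The hypothesis on the open channel in \cite{CCFT} is $\nu_V=0$.

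\begin{definition}[Critical values]
For $\la>0$, let $\KK(\la)$ be the space of distributional solutions $\Psi=(\eta,\xi)\in X:=\dot H^1\oplus H^1$ of
\begin{equation}\label{eq:zero}
H_V\eta+W\xi=0,\qquad (H_U+\la)\xi+W\eta=0.
\end{equation}
We call $\la$ critical if $\KK(\la)\neq\{0\}$, and $\dim\KK(\la)$ is its multiplicity. For $\Psi\in\KK(\la)$ we set
\[
\ell(\Psi):=-\frac1{4\pi}\int(V\eta+W\xi)\,\diff\xv .
\]
\end{definition}

By Newton's theorem, the mean of $\eta$ over a large sphere of radius $r$ is $\ell(\Psi)/r+o(1/r)$.

Scattering at energy $k^2\in(0,\la)$ is described by the system
\begin{equation}\label{eq:LS}
\varphi=e_\kv-R_0(k^2)(V\varphi+W\xi),\qquad (H_U+\la-k^2)\xi+W\varphi=0,
\end{equation}
for $\varphi\in L^\infty+L^6$ and $\xi\in H^1$. The amplitude of the outgoing wave is
\[
\Aeff(\kv,\kv';\la):=-\tfrac1{4\pi}\bk{e_{\kv'}}{V\varphi+W\xi},\qquad|\kv'|=k.
\]

\begin{proposition}[Generalized eigenfunctions]\label{pro:eigen}
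Let Assumption \ref{pot} hold and let $\la>0$ be non-critical. Then \eqref{eq:LS} has a unique solution for all small $k>0$. As $k\to0$, the amplitude converges, uniformly in the directions of $\kv$ and $\kv'$, to a constant.
\end{proposition}

\begin{definition}[Effective scattering length]
We denote this constant by $\aeff(\la)$. A Feshbach resonance is a critical value near which $\aeff$ is unbounded.
\end{definition}

\begin{remark}[Agreement with \cite{CCFT}]
Under the hypotheses of \cite{CCFT} these notions, including the sign of $\aeff$, are the ones used there. The generalized eigenfunction $\varphi$ of \cite{CCFT} is bounded, and by the resolvent identity it solves \eqref{eq:LS} with $\xi=-(H_U+\la-k^2)^{-1}W\varphi$. If $-\la\notin\sigma(H_U)$, eliminating $\xi$ from \eqref{eq:zero} gives the homogeneous equation of \cite{CCFT}. That equation is posed for continuous $\eta$ vanishing at infinity. This is equivalent to $\eta\in\dot H^1$, because in either case $\Delta\eta\in L^1\cap L^2$.
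\end{remark}

\begin{theorem}[Feshbach resonances]\label{main}
Let Assumption \ref{pot} hold.
\begin{enumerate}[(i)]
\item For every $\la\geq0$, the number of critical values in $(\la,+\infty)$, counted with multiplicity, equals $n(\la)-\nu_V$. Their total number $M=n(0)-\nu_V$ satisfies, with a universal constant $C$,
\[
\nu_U-\nu_V\leq M\leq C\int(U_-+V_-+|W|)^{3/2}\,\diff\xv .
\]
If they are listed as $\la_0\geq\dots\geq\la_{M-1}$, then $\la_j>|E_{j+\nu_V}|$ for $0\leq j<N-\nu_V$.

\item There is $\delta=\delta(U,V)>0$ such that $M\leq\nu_U$ whenever $\|W\|_{3/2}\leq\delta$. For such $W$ one has $M=\nu_U$ if $\nu_V=0$, and $M=N$ if $H_U$ and $H_V$ are regular.

\item Choose $\Psi_j=(\eta_j,\xi_j)\in\KK(\la_j)$ so that the $\xi_j$ belonging to the same critical value are orthonormal in $L^2$. Then, for all non-critical $\la>0$,
\begin{equation}\label{eq:global}
\aeff(\la)=\sum_{j=0}^{M-1}\frac{c_j}{\la-\la_j}+b(\la),\qquad c_j=4\pi|\ell(\Psi_j)|^2,
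\end{equation}
where $b$ is analytic in $\C\setminus(-\infty,0]$, and real and non-increasing on $(0,+\infty)$. Thus a critical value $\la_*$ is a resonance if and only if $\ell$ does not vanish identically on $\KK(\la_*)$. Between consecutive resonances, the function \eqref{eq:global} decreases strictly from $+\infty$ to $-\infty$.

\item If $\la_j$ has multiplicity one and $c_j\neq0$, then \eqref{eq:LS} has a unique solution for all $(k,\la)$ near $(0,\la_j)$ with $k>0$, and
\[
\Aeff(\kv,\kv';\la)=\frac{c_j\,(1+o(1))}{\la-\la_j-ic_jk}\qquad\text{as }(k,\la)\to(0,\la_j),
\]
uniformly in the directions.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with earlier results]
For $\nu_V=0$, part (i) gives $M\geq N$ and $\la_j>|E_j|$ for every $W$. Part (ii) gives the total number at weak coupling. It confirms the expectation of \cite[Remark 6.1]{CCFT} that zero-energy states of $H_U$ produce additional critical values. The non-vanishing condition of \cite{CCFT} amounts to $\ell(\Psi)\neq0$ for \emph{every} non-zero $\Psi\in\KK(\la_*)$, which forces multiplicity one. Part (iii) replaces it by a necessary and sufficient condition. The formula in (iv) is familiar in physics \cite{CGJT}. Rigorous low-energy expansions are given in \cite{JeK,AGH} for one channel, and in \cite{CF} for the resolvent at $\la=\la_j$. Part (iv) holds however $k$ and $\la-\la_j$ compare.
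\end{remark}

If $H_V$ is regular, $H_V:\dot H^1\to\dot H^{-1}$ has a bounded inverse $R_V(0)$. We then define
\begin{gather*}
\phi_{V,0}:=1-R_V(0)V,\qquad a_V:=-\frac1{4\pi}\int V\phi_{V,0}\,\diff\xv,\qquad w:=W\phi_{V,0}\in H^{-1},\\
K:=WR_V(0)W,\qquad T:=H_U-K.
\end{gather*}
Since $K:H^1\to H^{-1}$ is compact, the form sum $T$ is self-adjoint on $L^2$ with essential spectrum $[0,+\infty)$.

\begin{theorem}[Regular open channel]\label{thm:regular}
Let Assumption \ref{pot} hold and let $H_V$ be regular.
\begin{enumerate}[(i)]
\item The negative eigenvalues of $T$ are $-\la_0,\dots,-\la_{M-1}$, and
\begin{equation}\label{eq:T}
\aeff(\la)=a_V+\tfrac1{4\pi}\bk{w}{(T+\la)^{-1}w}.
\end{equation}
If $w\in L^2$, then $\sum_jc_j\leq\|w\|_2^2/4\pi$.
\item If $W\in L^3$, then $\big|\la_j-|E_j|\big|\leq\|K\|\leq C_V\|W\|_3^2$ for all $j\geq0$. Here $\|K\|$ is the norm on $L^2$, and we put $\la_j=0$ for $j\geq M$ and $E_j=0$ for $j\geq N$.
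\item If $\nu_V=0$, $M\geq1$, and $W\geq0$ or $W\leq0$, then $\la_0$ is a resonance.
\end{enumerate}
\end{theorem}

In particular, for $\nu_V=0$ the ordering $\la_0>|E_0|>\la_1>\dots>\la_{N-1}>|E_{N-1}|>\la_N$ of \cite{CCFT} holds under the explicit condition $\|K\|<\min_{1\leq j\leq N}(E_j-E_{j-1})$.

\begin{theorem}[Non-degeneracy]\label{thm:generic}
Let Assumption \ref{pot} hold.
\begin{enumerate}[(i)]
\item Fix $V$ and $W$. For all $U$ in an open dense subset of $L^{3/2}$, every critical value has multiplicity one and is a resonance. For such $U$, $\aeff$ has exactly $n(0)-\nu_V$ poles in $(0,+\infty)$.
\item Fix $U,V,W$, with $\nu_V=0$ and all $E_j$ simple, and replace $W$ by $gW$. For all $g>0$ outside a locally finite set there are at least $N$ distinct critical values. If $\bk{w}{\psi_j}\neq0$ for all $j$, the same holds for the resonances.
\end{enumerate}
\end{theorem}

\begin{theorem}[Strong coupling]\label{thm:strong}
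Let Assumption \ref{pot} hold and replace $W$ by $gW$.
\begin{enumerate}[(i)]
\item For $t\geq0$, let $M_g(t)$ be the number of critical values larger than $gt$, counted with multiplicity. Then
\[
\lim_{g\to+\infty}\frac{M_g(t)}{g^{3/2}}=\frac1{6\pi^2}\int\Big(\sqrt{W^2+t^2/4}-t/2\Big)^{3/2}\diff\xv .
\]
\item If $H_V$ is regular and $W\in L^3$, the number of distinct resonances tends to infinity as $g\to+\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}[Critical values and resonances]
Symmetries can hide critical values. For radial potentials, for instance, $\ell$ vanishes on all sectors of non-zero angular momentum. Part (ii) holds regardless of symmetry and for every $U$, including $U=0$, but it gives no rate. On the other hand, fix a sequence $g_m\to+\infty$. By Theorem \ref{thm:generic} (i) and Baire's theorem, for $U$ in a residual set the Weyl law along this sequence counts distinct resonances.
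\end{remark}

\section{Double-Well Potentials}\label{sec:example}

Taking Theorems \ref{main} and \ref{thm:regular} for granted, we show that multiplicities cannot be ignored in the bound $M\geq N$. The potentials below satisfy all the hypotheses of \cite{CCFT}. The construction rests on the exponentially small splitting of double-well levels \cite{H}.

\begin{proposition}[Accidental degeneracy]\label{pro:example}
Let $V=0$. There are $U\in C_0^\infty$ and a Schwartz function $W$, non-zero almost everywhere, such that $N=2$ and $E_0<E_1$, but there is only one critical value.
\end{proposition}

\begin{proof}
Take a radial $u\in C_0^\infty$, $u\leq0$, such that $|u|^{1/2}R_0(0)|u|^{1/2}$ has one eigenvalue above $1$ and all others below $1$. This is achieved by scaling $u$, since the top eigenvalue is simple. Then $H_u$ has a single negative eigenvalue $E$. Its normalized eigenfunction $\psi>0$ is radial and decays exponentially. For large $d$ write $f^\pm(\xv)=f(x_1\mp d,x_2,x_3)$, and set
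\[
U=u^++u^-,\qquad W=gW_d,\qquad W_d=v^+-v^-,\qquad v=e^{-x^2}.
\]
The constants $c,\kappa,\eps,g_0>0$ and the error bounds below do not depend on $d$.

Up to $\OO(1/d)$ in norm, $|U|^{1/2}R_0(0)|U|^{1/2}$ is the direct sum of two copies of the single-well operator. Hence $\bk{\xi}{H_U\xi}\geq\eps\|\nabla\xi\|_2^2$ on a subspace of codimension two, for some $\eps\leq 1$. Sobolev's inequality gives $|W|\leq-\eps\Delta$ for $g\leq g_0$. Since $\HH(0)\geq(-\Delta-|W|)\oplus(H_U-|W|)$, we get $N\leq2$ and $M=n(0)\leq2$.

Both $H_U$ and $K_d=W_dR_0(0)W_d$ commute with the reflection $x_1\mapsto-x_1$, and $\|K_d\|$ is bounded uniformly in $d$. The vectors $\chi_\pm=(\psi^+\pm\psi^-)/\sqrt2$ satisfy $\|(H_U-E)\chi_\pm\|_2=\OO(e^{-\kappa d})$. So each parity sector contains exactly one negative eigenvalue $E_\pm=E+\OO(e^{-\kappa d})$, with normalized eigenvector $\psi_\pm=\chi_\pm+\OO(e^{-\kappa d})$ in $L^2$. The ground state is simple and even, so $E_+<E_-$.

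With $f=v\psi>0$, we have $W_d\chi_\pm=(f^+\mp f^-)/\sqrt2+\OO(e^{-\kappa d})$ in $L^{6/5}$. Therefore the numbers $s_\pm=\bk{\psi_\pm}{K_d\psi_\pm}$ obey
\[
s_--s_+=2\bk{f^+}{R_0(0)f^-}+\OO(e^{-\kappa d})\geq c/d .
\]
In each sector $E_\pm$ is at distance at least $|E|/2$ from the rest of the spectrum. The lowest eigenvalues of $T=H_U-g^2K_d$ in the two sectors are thus
\[
\tau_\pm(g)=E_\pm-g^2s_\pm+\OO(g^4).
\]
Now $\tau_+(0)<\tau_-(0)$, while $\tau_+(1/d)-\tau_-(1/d)\geq cd^{-3}-\OO(d^{-4})>0$. Hence $\tau_+(g)=\tau_-(g)<0$ for some $g\in(0,1/d)$. This gives a critical value of multiplicity two, and $M\leq2$ excludes any other.
\end{proof}

In this example $w=W$ is odd. By \eqref{eq:T}, the largest critical value $-\tau_+(g)$ is not a resonance for small $g$. So the sign condition in Theorem \ref{thm:regular} (iii) cannot be dropped, nor can the genericity in Theorem \ref{thm:generic} (i).

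\section{Notation and Technical Lemmas}\label{sec:notation}

We use the embeddings $L^{6/5}\subset\dot H^{-1}$ and $L^p\subset H^{-1}$ for $6/5\leq p\leq2$, and the fact that $R_0(0)$ inverts $-\Delta:\dot H^1\to\dot H^{-1}$. Multiplication by $Z\in L^{3/2}$ maps $\dot H^1$ to $\dot H^{-1}$ with norm at most $C\|Z\|_{3/2}$. Multiplication by $Z\in L^3$ maps $\dot H^1$ to $L^2$, and $L^2$ to $\dot H^{-1}$, with norm at most $C\|Z\|_3$. All these maps are compact, by approximation with $Z\in C_0^\infty$. The Cwikel--Lieb--Rozenblum (CLR) bound \cite[Thm.~XIII.12]{RS4} states that $H_Z$ has at most $C\int Z_-^{3/2}$ negative eigenvalues.

Let $X^*=\dot H^{-1}\oplus H^{-1}$. For $z\in\C$ define $\LL_z:X\to X^*$ by
\[
\LL_z(\eta,\xi)=\big(H_V\eta+W\xi,\ (H_U+z)\xi+W\eta\big).
\]
For $z\notin(-\infty,0]$ this is a compact perturbation of the isomorphism $(-\Delta)\oplus(-\Delta+z)$, hence Fredholm of index zero. So for $\la>0$ we have $\ker\LL_\la=\KK(\la)$, and $\LL_\la$ is invertible unless $\la$ is critical. We also need the bounded maps
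\begin{align*}
&Q:X\to L^2,&&Q(\eta,\xi)=\xi,\\
&J:L^\infty\to X^*,&&Jh=(Vh,Wh),\\
&J^*:X\to L^1,&&J^*(\eta,\xi)=V\eta+W\xi,
\end{align*}
and the vector $F:=J1=(V,W)$. Note that $\LL_z=\LL_\mu-(\mu-z)Q^*Q$ and $\bk{F}{\Psi}=-4\pi\ell(\Psi)$.

For $\la>0$ let $q_\la[\Psi]=\bk{\Psi}{\LL_\la\Psi}$ on $X$. The form $q_0$ is given by the same expression, but on $\dot H^1\oplus\dot H^1$. Each $q_\la$ is the sum of a coercive form and a compact one. The \emph{index} $\ind q$ of a form is the maximal dimension of a subspace on which it is negative definite. By the density of $C_0^\infty$ and the min-max principle,
\[
\ind q_\la=n(\la),\qquad\la\geq0.
\]

We rely on the following theorem of Jerison and Kenig \cite[Thm.~6.3]{JK}. Let $u\in W^{2,6/5}_{\mathrm{loc}}(\R^3)$ satisfy $|\Delta u|\leq G|u|$ with $G\in L^{3/2}_{\mathrm{loc}}$. If at some point $\int_{B_r}|u|^2=\OO(r^m)$ as $r\to0$ for every $m$, then $u\equiv0$. The passage to sets of positive measure in the next proof is that of \cite{dFG}.

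\begin{lemma}[Unique continuation]\label{lem:uc}
Let $\la\geq0$ and let $\eta,\xi\in H^1_{\mathrm{loc}}$ solve \eqref{eq:zero}. If $\eta$ or $\xi$ vanishes on a subset of $\{W\neq0\}$ of positive measure, then $\eta=\xi=0$.
\end{lemma}

\begin{proof}
We may take $\eta$ and $\xi$ real. Their Laplacians lie in $L^{6/5}_{\mathrm{loc}}$, so both belong to $W^{2,6/5}_{\mathrm{loc}}$. The Laplacian of such a function vanishes almost everywhere on its zero set. Hence, if one component vanishes on $\Omega\subset\{W\neq0\}$, its own equation shows that the other vanishes almost everywhere on $\Omega$.

Thus $u=\eta+i\xi$ vanishes on $\Omega$, and $|\Delta u|\leq G|u|$ with $G=|U|+|V|+|W|+\la$. Consider balls centred at a density point of $\Omega$, and a cut-off $\chi$ equal to $1$ on $B_r$ and supported in $B_{2r}$. Integration by parts gives
\[
\|\nabla(\chi u)\|_2^2\leq Cr^{-2}\int_{B_{2r}}|u|^2+\|G\|_{L^{3/2}(B_{2r})}\|\chi u\|_6^2 .
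\]
For small $r$ the last term is absorbed by Sobolev's inequality. Therefore
\[
\int_{B_r}|u|^2\leq|B_r\setminus\Omega|^{2/3}\|\chi u\|_6^2=o(1)\int_{B_{2r}}|u|^2,\qquad r\to0.
\]
By iteration $u$ vanishes to infinite order, so $u\equiv0$.
\end{proof}

\begin{lemma}[Index of a form]\label{lem:index}
Let $q$ be a bounded Hermitian form on a Hilbert space $Y$, equal to a coercive form plus a compact one.
\begin{enumerate}[a)]
\item If $q\leq0$ on a subspace $\mathscr S$ and $\mathscr S\cap\ker q=\{0\}$, then $\ind q\geq\dim\mathscr S$.
\item If $q'$ is close to $q$ in norm, then
\[
\ind q\leq\ind q'\leq\ind q'+\dim\ker q'\leq\ind q+\dim\ker q .
\]
\item Let $p\geq0$ be a bounded form which is positive definite on $\ker q$. For small $s>0$ the forms $q\pm sp$ have trivial kernel, and
\[
\ind(q+sp)=\ind q,\qquad\ind(q-sp)=\ind q+\dim\ker q .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=Y_-\oplus Y_0\oplus Y_+$ be the spectral decomposition of $q$. The first two spaces have finite dimensions $\ind q$ and $\dim\ker q$, and $q$ is coercive on $Y_+$.

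If a) failed, $\mathscr S$ would contain a non-zero vector of $Y_0\oplus Y_+$. Since $q\leq0$ on this vector, it would lie in $Y_0$, a contradiction. Point b) holds because $q'$ is negative definite on $Y_-$ and positive definite on $Y_+$.

As for c), $q-sp$ is negative definite on $Y_-\oplus Y_0$, and b) gives the claims about $q-sp$. Next let $\mathscr S$ be the non-positive spectral subspace of $q'=q+sp$. Then $q\leq0$ on $\mathscr S$, and $\mathscr S\cap\ker q=\{0\}$. By a) we have $\ind q\geq\ind q'+\dim\ker q'$, and b) finishes the proof.
\end{proof}

\section{Generalized Eigenfunctions}\label{sec:eigen}

We first reformulate \eqref{eq:LS}. The kernel of $D_k:=R_0(k^2)-R_0(0)$ is bounded by $k/4\pi$, so
\begin{equation}\label{eq:Dk}
\|D_k\|_{L^1\to L^\infty}\leq k/4\pi .
\end{equation}
If $(\varphi,\xi)$ solves \eqref{eq:LS}, then $\rho:=V\varphi+W\xi\in L^1\cap L^{6/5}$ by H\"older's inequality. Hence $\varphi=h+\eta$, where $h=e_\kv-D_k\rho\in L^\infty$ and $\eta=-R_0(0)\rho\in\dot H^1$. With $\Theta=(\eta,\xi)\in X$ and $z=\la-k^2$, we find
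\begin{equation}\label{eq:reduced}
\LL_z\Theta=-Jh,\qquad h=e_\kv-D_k\rho,\qquad\rho=Vh+J^*\Theta .
\end{equation}
Conversely, let $(h,\Theta)\in L^\infty\times X$ solve \eqref{eq:reduced}. Then $\Delta\eta=\rho$, so $\eta=-R_0(0)\rho$, and $(h+\eta,\xi)$ solves \eqref{eq:LS}. It is therefore enough to study \eqref{eq:reduced}.

\begin{proof}[Proof of Proposition \ref{pro:eigen}]
For $z$ near $\la$ the operator $\LL_z$ is invertible, and
\[
S(z):=V-J^*\LL_z^{-1}J:L^\infty\to L^1
\]
is norm continuous in $z$. The system \eqref{eq:reduced} becomes $\rho=S(z)h$ and $(I+D_kS(z))h=e_\kv$. By \eqref{eq:Dk}, for small $k$ it has a unique solution, and $h=e_\kv+\OO(k)$ in $L^\infty$. Hence
\[
\Aeff(\kv,\kv';\la)=-\tfrac1{4\pi}\bk{e_{\kv'}}{S(z)e_\kv}+\OO(k).
\]
By dominated convergence, $Je_\kv\to F$ in $X^*$ and $\int Ve^{i(\kv-\kv')\cdot\xv}\to\int V$, uniformly in the directions. So the limit exists and equals
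\begin{equation}\label{eq:a}
\aeff(\la)=\frac1{4\pi}\Big(\bk{F}{\LL_\la^{-1}F}-\int V\,\diff\xv\Big).
\end{equation}
\end{proof}

\section{Feshbach Resonances}\label{sec:Feshbach}

We begin with the count.

\begin{proof}[Proof of Theorem \ref{main}, (i) and (ii)]
By Lemma \ref{lem:uc}, the form $p[\Psi]=\|Q\Psi\|_2^2$ is positive definite on $\KK(\la)$. Since $q_{\la\pm s}=q_\la\pm sp$, Lemma \ref{lem:index} c) shows that critical values are isolated in $(0,+\infty)$. It also gives, for $\la>0$ and small $s>0$,
\begin{equation}\label{eq:jump}
n(\la+s)=n(\la),\qquad n(\la-s)=n(\la)+\dim\KK(\la).
\end{equation}

We claim that $n(\la)=\nu_V$ for large $\la$. Let $\dot H^1=Y_-\oplus Y_0\oplus Y_+$ be the spectral decomposition of the form of $H_V$, so that $\dim(Y_-\oplus Y_0)=\nu_V$. On $(Y_-\oplus Y_0)\oplus\{0\}$ we have $q_\la\leq0$, and this space meets $\KK(\la)$ trivially by Lemma \ref{lem:uc}. Hence $n(\la)\geq\nu_V$ by Lemma \ref{lem:index} a). For $\eta\in Y_+$ and $\xi\in H^1$ we have, with some $c>0$,
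\[
q_\la[(\eta,\xi)]\geq c\|\nabla\eta\|_2^2+\tfrac12\|\nabla\xi\|_2^2+(\la-C)\|\xi\|_2^2-C\|W\|_2\|\nabla\eta\|_2\|\xi\|_3 .
\]
Since $\|\xi\|_3^2\leq C\|\xi\|_2\|\nabla\xi\|_2$, the right-hand side is non-negative for large $\la$. So $q_\la\geq0$ on a subspace of codimension $\nu_V$, and the claim follows.

The claim and \eqref{eq:jump} give the counting formula for $\la>0$. It extends to $\la=0$ because $n(\la)\uparrow n(0)$ as $\la\downarrow0$. Indeed, $n$ is non-increasing, and a finite-dimensional space of test functions on which $q_0$ is negative definite keeps this property for small $\la$.

The upper bound on $M$ follows from $\HH(0)\geq(H_V-|W|)\oplus(H_U-|W|)$ and the CLR bound. For the lower bounds we apply Lemma \ref{lem:index} a) to spaces of vectors $(0,\xi)$, which meet the kernels trivially by Lemma \ref{lem:uc}. Taking $\xi$ in the non-positive spectral subspace of the form of $H_U$ on $\dot H^1$, we get $n(0)\geq\nu_U$. Taking $\xi\in\operatorname{span}(\psi_0,\dots,\psi_i)$, we get $n(|E_i|)\geq i+1$. So at least $i+1-\nu_V$ critical values exceed $|E_i|$. This proves (i).

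For (ii), consider the form $q_0$ with $W$ replaced by $0$. Its index and nullity add up to $\nu_U+\nu_V$, and it differs from $q_0$ by at most $C\|W\|_{3/2}$ in norm. For small $W$, Lemma \ref{lem:index} b) gives $n(0)\leq\nu_U+\nu_V$, with equality if both channels are regular. Together with (i), this proves (ii).
\end{proof}

From now on fix $\mu>0$ larger than all critical values, and set
\[
B:=Q\LL_\mu^{-1}Q^*,\qquad\xi_\mu:=-Q\LL_\mu^{-1}F,\qquad\beta_j:=(\mu-\la_j)^{-1}.
\]
The operator $B$ is bounded and self-adjoint on $L^2$.

\begin{lemma}[Dependence on $\la$]\label{lem:B}
The spectrum of $B$ outside $[0,1/\mu]$ consists of the eigenvalues $\beta_0,\dots,\beta_{M-1}$, and $Q$ maps $\KK(\la_j)$ isomorphically onto $\ker(B-\beta_j)$. For non-critical $z\in\C\setminus(-\infty,0]$,
\begin{equation}\label{eq:res}
\LL_z^{-1}=\LL_\mu^{-1}+(\mu-z)\LL_\mu^{-1}Q^*\big(I-(\mu-z)B\big)^{-1}Q\LL_\mu^{-1}.
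\end{equation}
Moreover, every $\Psi=(\eta,\xi)\in\KK(\la_j)$ satisfies
\begin{equation}\label{eq:ell}
\Psi=(\mu-\la_j)\LL_\mu^{-1}Q^*\xi,\qquad4\pi\ell(\Psi)=(\mu-\la_j)\bk{\xi_\mu}{\xi}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\LL_z=\LL_\mu-(\mu-z)Q^*Q$, the operator $\LL_z$ is invertible exactly when $I-(\mu-z)B$ is, and then \eqref{eq:res} holds. For non-real $z$ this is the case because $B$ is self-adjoint. For $z>0$ it is the case unless $z$ is critical, and $(\mu-z)^{-1}$ ranges over $\R\setminus[0,1/\mu]$ as $z$ ranges over $(0,+\infty)\setminus\{\mu\}$.

The equation $\LL_{\la_j}\Psi=0$ is equivalent to the first identity in \eqref{eq:ell}, and that identity provides the inverse of $Q$ on $\ker(B-\beta_j)$. Pairing it with $F$ gives the second identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (iii) and (iv)]
Let $\sigma$ be the spectral measure of $B$ in the vector $\xi_\mu$. By \eqref{eq:a} and \eqref{eq:res},
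\begin{equation}\label{eq:spec}
\aeff(\la)=\aeff(\mu)+\frac1{4\pi}\int\frac{\mu-\la}{1-(\mu-\la)\beta}\,\diff\sigma(\beta).
\end{equation}
The $\la$-derivative of the integrand is $-(1-(\mu-\la)\beta)^{-2}$. The integral over $[0,1/\mu]$ is therefore non-increasing on $(0,+\infty)$, and it is analytic in $\C\setminus(-\infty,0]$. At $\beta=\beta_j$ the integrand equals
\[
\frac{(\mu-\la_j)^2}{\la-\la_j}-(\mu-\la_j).
\]
By \eqref{eq:ell}, the mass of $\sigma$ at $\beta_j$ is $16\pi^2(\mu-\la_j)^{-2}\sum_{i:\,\la_i=\la_j}|\ell(\Psi_i)|^2$. This proves \eqref{eq:global}.

Let $(\eta_\mu,\xi_\mu)=-\LL_\mu^{-1}F$. The pair $(1+\eta_\mu,\xi_\mu)$ solves \eqref{eq:zero} with $\la=\mu$, and it is non-zero because $\eta_\mu\in L^6$. By Lemma \ref{lem:uc}, $\xi_\mu\neq0$. Hence $\sigma\neq0$, and \eqref{eq:spec} has negative derivative away from its poles. This proves (iii).

For (iv), take $\Psi_j$ real and put $f=J^*\Psi_j\in L^1$, so that $4\pi c_j=(\int f)^2$. By \eqref{eq:res} and \eqref{eq:ell},
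\[
\LL_z^{-1}=\frac{|\Psi_j\rangle\langle\Psi_j|}{z-\la_j}+G(z),
\]
with $G$ analytic near $\la_j$. Applying $\LL_z$ gives $\LL_zG(z)=I-|Q^*\xi_j\rangle\langle\Psi_j|$, which persists at $z=\la_j$. So for all $z$ near $\la_j$, including $z=\la_j$, the solutions of $\LL_z\Theta=-Jh$ are
\[
\Theta=\alpha\Psi_j-G(z)Jh,\qquad\text{where }(z-\la_j)\alpha=-\bk fh .
\]
Set $\widetilde S=V-J^*G(z)J$, which is uniformly bounded from $L^\infty$ to $L^1$, and $\Gamma=(I+D_k\widetilde S)^{-1}=I+\OO(k)$. Then \eqref{eq:reduced} is equivalent to
\begin{gather*}
\rho=\widetilde Sh+\alpha f,\qquad h=\Gamma(e_\kv-\alpha D_kf),\\
\big(\la-k^2-\la_j-\bk{f}{\Gamma D_kf}\big)\,\alpha=-\bk{f}{\Gamma e_\kv}.
\end{gather*}
Dominated convergence gives $\bk{f}{\Gamma e_\kv}=\int f+o(1)$ and $\bk{f}{\Gamma D_kf}=ic_jk+o(k)$. Since $|\la-\la_j-ic_jk|\geq c_jk$, there is a unique solution, and
\[
\alpha=-\frac{(1+o(1))\int f}{\la-\la_j-ic_jk}.
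\]
In particular $k\alpha$ is bounded, hence so are $\|h\|_\infty$ and $\|\widetilde Sh\|_1$. It follows that
\[
\Aeff=-\frac{\alpha}{4\pi}\Big(\int f+o(1)\Big)+\OO(1).
\]
As $|\alpha|\to\infty$, this is the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
(i) The system \eqref{eq:zero} is equivalent to $\eta=-R_V(0)W\xi$ and $(T+\la)\xi=0$. This identifies the critical values and their multiplicities. It also gives
\begin{equation}\label{eq:ellw}
4\pi\ell(\Psi)=-\bk w\xi,\qquad\Psi=(\eta,\xi)\in\KK(\la).
\end{equation}
Likewise, the solution of $\LL_\la(\eta,\xi)=-F$ is $\xi=-(T+\la)^{-1}w$ and $\eta=-R_V(0)(V+W\xi)$. Substituting in \eqref{eq:a} yields \eqref{eq:T}. The $\xi_j$ are orthonormal eigenvectors of $T$, so the bound on $\sum_jc_j$ follows from \eqref{eq:ellw} and Bessel's inequality.

(ii) Multiplication by $W$ maps $L^2$ to $\dot H^{-1}$ with norm at most $C\|W\|_3$, which bounds $\|K\|$. The min-max values of $T$ and $H_U$ are $-\la_j$ and $E_j$, and they differ by at most $\|K\|$.

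(iii) Changing the sign of $W$ does not affect $\aeff$, so let $W\geq0$. We have $n(\la_0)=\nu_V=0$, that is, $q_{\la_0}\geq0$. Take a real non-zero $(\eta,\xi)\in\KK(\la_0)$ and put $\Psi'=(|\eta|,-|\xi|)$. Then $q_{\la_0}[\Psi']\leq q_{\la_0}[(\eta,\xi)]=0$, so $\Psi'\in\KK(\la_0)$. By \eqref{eq:ellw}, $4\pi\ell(\Psi')=\int w|\xi|$.

The negative part of $\phi_{V,0}$ lies in $\dot H^1$, where the form of $H_V$ is coercive. Testing $H_V\phi_{V,0}=0$ against it shows that it vanishes, so $w\geq0$. Also $w\neq0$, since otherwise $(\phi_{V,0},0)$ would solve \eqref{eq:zero}, contrary to Lemma \ref{lem:uc}. By the same lemma, $\xi\neq0$ almost everywhere on $\{W\neq0\}$. Hence $\ell(\Psi')>0$.
\end{proof}

In the next proof we use Rellich's theorem \cite[Chs.~II and VII]{K}. In a self-adjoint analytic family, an isolated eigenvalue of finite multiplicity splits into analytic branches with analytic orthonormal eigenvectors. The derivatives of the branches are the eigenvalues of the derivative of the family, compressed to the eigenspace.

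\begin{proof}[Proof of Theorem \ref{thm:generic}]
(i) Let $\mathscr O$ be the set of $U\in L^{3/2}$ for which $\ker q_0=\{0\}$. By Lemma \ref{lem:index} b), $\mathscr O$ is open and $M$ is locally constant on it. It is dense by Lemma \ref{lem:index} c), applied with $p=\int e^{-x^2}|\xi|^2$, which is positive definite on $\ker q_0$ by Lemma \ref{lem:uc}.

Near any point of $\mathscr O$ we can use the same $\mu$, since $\LL_\mu$ stays invertible and $n(\mu)$ stays equal to $\nu_V$. There $B$ and $\xi_\mu$ depend continuously on $U$ in norm. The $M$ eigenvalues $\beta_j$ are isolated and their number is constant, so they vary continuously. Hence the number of distinct critical values cannot decrease under small perturbations. By \eqref{eq:ell}, a resonance of multiplicity one persists. The set of $U\in\mathscr O$ with the desired property is thus open. To prove that it is dense, we show that every non-empty open subset of $\mathscr O$ meets it.

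In such a subset choose $U$ with the largest number of distinct critical values. Suppose that one of them, $\la_j$, is multiple. Perturb $U$ to $U+su$ with a real $u\in C_0^\infty$. Then $B$ is analytic in $s$, with derivative $-BuB$ at $s=0$. In a real orthonormal basis $\zeta_1,\zeta_2,\dots$ of $\ker(B-\beta_j)$, the compressed derivative is the matrix $-\beta_j^2\int u\zeta_a\zeta_b$. If this were a multiple of the identity for every $u$, then $\zeta_1\zeta_2=0$ and $\zeta_1^2=\zeta_2^2$ almost everywhere, which is impossible. So some $u$ splits $\beta_j$, contradicting maximality. Hence all critical values have multiplicity one.

Among the $U$ in the subset with this property, choose one with the largest number of resonances. Suppose that $\ell(\Psi)=0$, where $\Psi=(\eta,\xi)$ is real and spans $\KK(\la_*)$. Then $\bk F\Psi=0$, so by the Fredholm alternative there is a real $\Theta=(\tilde\eta,\tilde\xi)\in X$ with $\LL_{\la_*}\Theta=-F$. Adding a multiple of $\Psi$, we may assume $\bk{\tilde\xi}{\xi}=0$.

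Let $\la(s)$ and $\Psi(s)=(\eta(s),\xi(s))$ be the analytic continuations of $\la_*$ and $\Psi$ for the potential $U+su$. In terms of the unperturbed operator,
\[
\LL_{\la_*}\Psi(s)=-Q^*\big(\la(s)-\la_*+su\big)\xi(s).
\]
Pairing with $\Theta$ gives
\[
-4\pi\ell(\Psi(s))=\bk{\tilde\xi}{(\la(s)-\la_*+su)\xi(s)}=s\int u\,\tilde\xi\,\xi\,\diff\xv+\OO(s^2).
\]
Both $(\eta,\xi)$ and $(1+\tilde\eta,\tilde\xi)$ are non-zero solutions of \eqref{eq:zero}. By Lemma \ref{lem:uc}, $\tilde\xi\xi\neq0$ almost everywhere on $\{W\neq0\}$. So the integral is non-zero for a suitable $u$, and $\la(s)$ is a resonance for small $s\neq0$. The other resonances persist, which again contradicts maximality.

(ii) The operators $H_U-\gamma K$, with $\gamma=g^2$, form an analytic family of type (B) with essential spectrum $[0,+\infty)$, and $K\geq0$. The branch $\tau_j(\gamma)$ starting at $E_j$ is non-increasing and bounded on bounded intervals. It thus stays in the discrete spectrum. By Rellich's theorem it continues analytically to all $\gamma\geq0$, together with a rank-one projection $P_j(\gamma)$ onto a corresponding eigenvector.

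The analytic functions $\tau_i-\tau_j$, $i\neq j$, do not vanish at $\gamma=0$, so their zeros form a locally finite set. Under the additional hypothesis the same is true of the functions $\bk{w}{P_j(\gamma)w}$. The claims now follow from Theorem \ref{thm:regular} (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
(i) By Theorem \ref{main}, $M_g(t)+\nu_V$ is the index of $-\Delta+g(\Lambda+P_g)$, where
\[
\Lambda=\begin{pmatrix}0&0\\0&t\end{pmatrix},\qquad
P_g=\begin{pmatrix}V/g&W\\ W&U/g\end{pmatrix}\longrightarrow P_\infty=\begin{pmatrix}0&W\\ W&0\end{pmatrix}\quad\text{in }L^{3/2}.
\]
For a real symmetric matrix function $P\in L^{3/2}$, set
\[
\mathcal I(P)=\frac1{6\pi^2}\int\operatorname{Tr}(\Lambda+P)_-^{3/2}\,\diff\xv .
\]
The negative parts of the eigenvalues of $\Lambda+P$ are Lipschitz in $P$ and vanish at $P=0$. Hence $\mathcal I$ is continuous on $L^{3/2}$. The eigenvalues of $\Lambda+P_\infty$ are $t/2\pm\sqrt{W^2+t^2/4}$, so $\mathcal I(P_\infty)$ is the stated limit.

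Let $P$ be constant on finitely many disjoint cubes and zero elsewhere. We use Dirichlet--Neumann bracketing and diagonalize $\Lambda+P$ on each cube. The exterior does not contribute, because $\Lambda\geq0$. Weyl's law for cubes then gives
\[
\ind\big(-\Delta+g(\Lambda+P)\big)=g^{3/2}\big(\mathcal I(P)+o(1)\big).
\]
The index is subadditive. For $0<\eps<1$, therefore,
\begin{multline*}
\ind\big(-(1+\eps)\Delta+g(\Lambda+P)\big)-r_g\leq M_g(t)+\nu_V\\
\leq\ind\big(-(1-\eps)\Delta+g(\Lambda+P)\big)+r_g ,
\end{multline*}
where $r_g$ is the index of $-\eps\Delta-g|P_g-P|$ on $\C^2$-valued functions and $|\cdot|$ is the matrix norm. By the CLR bound,
\[
r_g\leq C(g/\eps)^{3/2}\|P_g-P\|_{3/2}^{3/2}.
\]
Divide by $g^{3/2}$, and let first $g\to+\infty$, then $P\to P_\infty$, and finally $\eps\to0$.

(ii) Let $K$ and $w$ refer to $g=1$. Since $W\in L^2\cap L^3$, we have $w\in L^2$, and $K$ is compact on $L^2$. It has finitely many negative eigenvalues, because the form of $R_V(0)$ has index $\nu_V$. Moreover $w\neq0$, by Lemma \ref{lem:uc} as in the proof of Theorem \ref{thm:regular}.

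We claim that $w\perp\ker K$ and $w\notin\operatorname{ran}K$. Suppose that $K\zeta=\alpha w$ with $\zeta\in L^2$ and $\alpha\in\{0,1\}$, and put
\[
\theta=R_V(0)W\zeta-\alpha\phi_{V,0}.
\]
Then $W\theta=0$, $H_V\theta=W\zeta$ and $\theta\in W^{2,6/5}_{\mathrm{loc}}$. As $\theta$ vanishes on $\{W\neq0\}$, so does $H_V\theta$, and hence $W\zeta=0$. For $\alpha=0$ this gives $\bk w\zeta=0$. For $\alpha=1$ it gives $w=K\zeta=0$, which is false. The claim is proved.

It follows that $w$ has a non-zero component in infinitely many eigenspaces of $K$. So the spectral measure $\sigma_\infty$ of $-K$ in the vector $w$ has infinitely many atoms on the negative half-line.

At coupling $g$, the operator $T$ becomes $g^2(g^{-2}H_U-K)$ and $w$ becomes $gw$. On the domain of $H_U$, which is a core for $K$, we have $g^{-2}H_U-K\to-K$ strongly. This implies strong resolvent convergence \cite[Thm.~VIII.25]{RS1}. Hence the spectral measures $\sigma_g$ of $g^{-2}H_U-K$ in the vector $w$ converge weakly to $\sigma_\infty$.

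Given $m$, choose $m$ disjoint open intervals in $(-\infty,0)$, each containing an atom of $\sigma_\infty$. For all large $g$, each of them has positive $\sigma_g$-measure. The negative spectrum of $g^{-2}H_U-K$ is discrete, so each interval contains an atom of $\sigma_g$. By \eqref{eq:T}, these atoms give $m$ distinct poles of $\aeff$.
\end{proof}

\end{document}
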